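\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand\rmlabel{\upshape({\itshape\roman*\,\/})}
\newcommand\cca{\mathcal{A}}
\newcommand\ccc{\mathcal{C}}
\newcommand\ccf{\mathcal{F}}
\newcommand\cch{\mathcal{H}}
\newcommand\ccp{\mathcal{P}}
\newcommand\bbn{\mathbb{N}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[A short proof for loose Hamiltonian cycles]{A short proof of the $(k-2)$-degree threshold for loose Hamiltonian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\geq4$ and $1\leq\ell<k/2$. Bastos, Mota, Schacht, Schnitzer, and Schulenburg showed that minimum $(k-2)$-degree $\big(\frac{4(k-\ell)-1}{4(k-\ell)^2}+o(1)\big)\binom n2$ forces a Hamiltonian $\ell$-cycle in a $k$-uniform hypergraph on $n\in(k-\ell)\bbn$ vertices. We give a short proof in which a greedy pass through a random partition replaces the regularity lemma and fractional tilings. The only result we quote is the bounded differences inequality.
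\end{abstract}

\maketitle

\section{Introduction}

Let $\cch=(V,E)$ be a $k$-uniform hypergraph, that is, $E\subseteq\binom Vk$. Its \emph{minimum $d$-degree} $\delta_d(\cch)$ is the least number of edges through a set of $d$ vertices. An \emph{$\ell$-path} consists of a list of distinct vertices covered by edges that are intervals of the list, each overlapping the previous one in exactly $\ell$ vertices. The two sets formed by the first $\ell$ and by the last $\ell$ vertices are its \emph{ends}. A cyclic list gives an \emph{$\ell$-cycle}, which is \emph{Hamiltonian} if it contains all of $V$. The number of vertices of an $\ell$-cycle is always a multiple of $k-\ell$.

The study of degree conditions for such cycles goes back to Katona and Kierstead~\cite{KaKi}. R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS06,RRS08} found the asymptotically optimal condition on $\delta_{k-1}$ for $\ell=k-1$, and developed the \emph{Absorbing Method} for this purpose. For $\ell<k/2$ the answer is due to H\`an and Schacht~\cite{HaSc}. The case $k=3$ had been settled by K\"uhn and Osthus~\cite{KuOs}; see also~\cite{KKMO,KMO}.

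\begin{theorem}
Let $k\geq3$, $1\leq\ell<k/2$, and $\gamma>0$. If $n\in(k-\ell)\bbn$ is sufficiently large, then $\delta_{k-1}(\cch)\geq\big(\frac1{2(k-\ell)}+\gamma\big)n$ forces a Hamiltonian $\ell$-cycle in an $n$-vertex $k$-uniform hypergraph~$\cch$.\qed
\end{theorem}

The constant comes from the hypergraph of all $k$-sets that meet a fixed set of $\lceil\frac n{2(k-\ell)}\rceil-1$ vertices. Each of these vertices lies in at most two edges of an $\ell$-cycle, so no $\ell$-cycle has $n/(k-\ell)$ edges. The same example is asymptotically extremal for the $(k-2)$-degree. This was shown by Bu\ss, H\`an, and Schacht~\cite{BHS} for $k=3$, and by Bastos, Mota, Schacht, Schnitzer, and Schulenburg~\cite{BMSSS} for all larger $k$. We give a new proof of the latter result.

\begin{theorem}[Main result]\label{thm:main}
Let $k\geq4$, $1\leq\ell<k/2$, and $\gamma>0$. If $n\in(k-\ell)\bbn$ is sufficiently large and $\cch$ is a $k$-uniform hypergraph on $n$ vertices with
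\[
\delta_{k-2}(\cch)\geq\left(\frac{4(k-\ell)-1}{4(k-\ell)^2}+\gamma\right)\binom n2,
\]
then $\cch$ has a Hamiltonian $\ell$-cycle.
\end{theorem}

In~\cite{BMSSS} this is deduced from the following stronger statement, which is the non-extremal part of the exact result in~\cite{BMSSSb}. We prove Theorem~\ref{thm:main} directly, and show in Section~\ref{sec:stability} that a small addition yields the stronger statement too.

\begin{theorem}\label{thm:stability}
For $k\geq4$, $1\leq\ell<k/2$, and $0<\xi<1$ there is $\gamma>0$ with the following property. Let $n\in(k-\ell)\bbn$ be sufficiently large and let $\cch$ be a $k$-uniform hypergraph on $n$ vertices in which any $\big\lfloor\frac{2(k-\ell)-1}{2(k-\ell)}n\big\rfloor$ vertices span more than $\xi\binom nk$ edges. If
\[
\delta_{k-2}(\cch)\geq\left(\frac{4(k-\ell)-1}{4(k-\ell)^2}-\gamma\right)\binom n2,
\]
then $\cch$ has a Hamiltonian $\ell$-cycle.
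\end{theorem}

The hard step in~\cite{BMSSS} is to cover almost all vertices by few paths. It uses the weak regularity lemma, followed by a long weight-shifting argument that builds a fractional tiling of the reduced hypergraph. Later work on smaller degrees~\cite{GHSW,HSW} also passes through a tiling problem, which in~\cite{GHSW} is treated with regularity and the duality between fractional matchings and covers. Lang and Sanhueza-Matamala~\cite{LS} obtained a far-reaching extension of Theorem~\ref{thm:main} without regularity or absorption. They combine a general embedding theorem, proved by the method of blow-up covers, with a fractional tiling result of Lang~\cite{Lang}. Our argument is more special than theirs, but it needs no regularity lemma, blow-ups, or fractional tilings. The paths are chosen greedily in $\cch$ itself.

\section{Main lemmas}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

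From now on $k\geq4$ and $1\leq\ell<k/2$ are fixed, and $\cch=(V,E)$ is a $k$-uniform hypergraph on $n$ vertices. Put
\[
s=k-\ell\geq3,\qquad \tau=\frac1{2s}\leq\frac16,\qquad \lambda=\tau-\frac{\tau^2}2,
\]
so that the constant in Theorem~\ref{thm:main} is $2\lambda$. The \emph{link} $L_K$ of a $(k-2)$-set $K$ is the graph on $V$ formed by the pairs $xy$ with $K\cup\{x,y\}\in E$.

Following~\cite{RRS06}, we set aside a short path $\cca$ that can absorb any small set of vertices. We then cover almost all other vertices by boundedly many paths, join all paths to a cycle, and let $\cca$ absorb the rest.

For the covering step we split the vertices outside $\cca$ at random into small \emph{blocks} and open the blocks one at a time. The uncovered vertices of the opened blocks form the \emph{pool}. We need no control over which vertices lie in the pool, because \emph{every} $(k-2)$-set has a dense link in the next block $B$. This density lets us cover $|B|/s$ vertices of $B$ greedily by long paths, which take $s-1$ vertices from the pool for each vertex of $B$. Thus opening $B$ adds $|B|$ uncovered vertices and the new paths remove as many, so the pool stays small. The last block is never opened and supplies the vertices for the connections.

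Several ingredients are borrowed. The connecting paths and absorbers in Sections~\ref{sec:con} and~\ref{sec:abs} are those of~\cite{BMSSS}, set up so that no cases arise. Lemma~\ref{lem:long} is a standard pruning argument (cf.~\cite{RRS08,HaSc}). Treating vertices of high and low degree separately, as in Lemma~\ref{lem:block}, is a classical device for matchings~\cite{BDE,HLS}. Ferber and Kwan~\cite{FK} use random blocks to find almost perfect matchings, solving the problem inside each block separately, and passing a leftover on to a later random set is familiar from iterative absorption~\cite{BKLO}. What we believe to be new is the pool argument, which makes the fractional problem unnecessary.

Below, a \emph{path} is an $\ell$-path and \emph{disjoint} means vertex-disjoint. As $\ell<k/2$, a sequence of edges is a path exactly when neighbouring edges share $\ell$ vertices and all other pairs are disjoint. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$ and on the fixed parameters. We use the bounded differences inequality~\cite{McD} in the following form.

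\begin{lemma}\label{lem:bd}
Let $Z$ be a function of $m$ independent random variables that changes by at most $c$ when one variable is changed. Then $\mathbb P(|Z-\mathbb EZ|\geq t)\leq2\exp\big(-2t^2/(c^2m)\big)$ for all $t>0$.\qed
\end{lemma}

\subsection{Connecting}\label{sec:con}

Call a set $R\subseteq V$ \emph{$\eta$-rich} if $e(L_K[R])\geq\eta n^2$ for all $K\in\binom V{k-2}$. After deleting at most $\eta n/2$ vertices, such a set is still $\eta/2$-rich.

\begin{fact}\label{fact:extend}
If $R$ is $\eta$-rich and $|S|\leq k-2$, then $\Omega(n^{k-|S|})$ sequences of $k-|S|$ vertices of $R$ extend $S$ to an edge and avoid a given set of $O(1)$ vertices.
\end{fact}

\begin{proof}
We have $|R|\geq\sqrt\eta\,n$. Enlarge $S$ to a $(k-2)$-set $K$ by arbitrary admissible vertices of $R$, and add one of at least $\eta n^2-O(n)$ admissible edges of $L_K[R]$.
\end{proof}

We will apply this to sets of size $2\ell-1$, $\ell+1$, $s-1$, and $k-2$, all of which are at most $k-2$. We will also use that $s-1\geq\ell$.

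\begin{lemma}[Connecting Lemma]\label{lem:connect}
Let $\eta>0$ and let $n$ be sufficiently large. Suppose that $R$ is $\eta$-rich and that $X_1,Y_1,\dots,X_m,Y_m$ are disjoint $\ell$-subsets of $V\setminus R$, where $m\leq\eta n/(8k)$. Then there are $m$ disjoint paths with four edges each, such that the $i$th has ends $X_i$ and $Y_i$ and all its other vertices lie in $R$.
\end{lemma}

\begin{proof}
Each path uses at most $4k$ vertices of $R$, so the unused part of $R$ stays $\eta/2$-rich. Hence it suffices to join one pair $X,Y$ through an $\eta/2$-rich set. Always adding new vertices from that set, choose
\begin{enumerate}[label=\rmlabel]
\item a set $Z$ of $\ell-1$ vertices;
\item edges $f\supseteq X\cup Z$ and $g\supseteq Y\cup Z$, and call the first vertices added to them $x$ and $y$;
\item an edge $e\supseteq Z\cup\{x,y\}$, and let $J$ consist of the first $\ell$ of the $s-1$ vertices added.
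\end{enumerate}
If $r$ is the total number of chosen vertices, then Fact~\ref{fact:extend} gives $\Omega(n^r)$ possible sequences of choices. Some $J$ occurs in $\Omega(n^{r-\ell})$ of them, and each of these meets only $O(n^{r-\ell-1})$ of the others outside $J$. So two sequences, with edges $f,g,e$ and $f',g',e'$, have exactly $J$ in common. Then $f,e,e',g'$ is a path with ends $X$ and $Y$.
\end{proof}

\subsection{Absorption}\label{sec:abs}

A path $\ccp$ \emph{absorbs} a set $U\subseteq V\setminus V(\ccp)$ if some path with the same ends has vertex set $V(\ccp)\cup U$.

\begin{lemma}[Absorbing Lemma]\label{lem:absorb}
For $\eta,\zeta>0$ there is $\alpha>0$ such that the following holds for sufficiently large $n$. If $V$ is $\eta$-rich, then some path $\cca$ on at most $\zeta n$ vertices absorbs every set $U\subseteq V\setminus V(\cca)$ whose size is at most $\alpha n$ and divisible by $s$.
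\end{lemma}

\begin{proof}
Given an $s$-set $S$, fix $v\in S$ and an $\ell$-set $J\subseteq S\setminus\{v\}$. Always adding new vertices from outside $S$, choose the following edges.
\begin{enumerate}[label=\rmlabel]
\item Edges $f_1\supseteq S\setminus\{v\}$ and $f_2\supseteq J\cup\{v\}$. The set $T$ of added vertices has size $(\ell+1)+(s-1)=k$. Let $I_i$ consist of the first $\ell$ vertices added to $f_i$, and let $y_i$ be the first of them.
\item An edge $e=(T\setminus\{y_1,y_2\})\cup\{x_1,x_2\}$.
\item Edges $g_i\supseteq I_i\cup\{x_i\}$ for $i=1,2$.
\end{enumerate}
Then $g_i\cap e=(I_i\setminus\{y_i\})\cup\{x_i\}$, $g_i\cap f_i=I_i$, and $f_1\cap f_2=J$. Hence $g_1,e,g_2$ and $g_1,f_1,f_2,g_2$ are paths, and their vertex sets differ exactly by $S$. For both we may take as ends the first $\ell$ of the $s-1$ vertices added to $g_1$ and to $g_2$. So the first path absorbs~$S$. It has $q=3k-2\ell$ vertices, and by Fact~\ref{fact:extend} at least $cn^q$ sequences in $V^q$ list a three-edge path absorbing $S$, where $c=c(k,\eta)>0$.

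Let $\beta>0$ be small in terms of $k$, $\eta$, and $\zeta$. Sample $m=\lfloor\beta n\rfloor$ sequences from $V^q$ uniformly and independently. Keep those that list a three-edge path and are disjoint from all other samples, and let $Z_S$ count the kept paths that absorb $S$. Then $\mathbb EZ_S\geq cm(1-q^2\beta)\geq cm/2$. Since the kept paths are disjoint, changing one sample changes $Z_S$ by at most $q+1$. By Lemma~\ref{lem:bd} and the union bound, there is an outcome with $Z_S\geq cm/4$ for all $S$.

The vertices outside the kept paths form an $\eta/2$-rich set, so Lemma~\ref{lem:connect} joins these paths to a single path $\cca$ on at most $(q+4k)m\leq\zeta n$ vertices. Put $\alpha=c\beta/5$. To absorb a set $U$ as in the statement, split it into $s$-sets and greedily assign to them distinct kept paths that absorb them.
\end{proof}

\subsection{Path-Tiling}\label{sec:til}

We first recall why a dense set of edges contains a long path.

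\begin{lemma}\label{lem:long}
Let $V_1,\dots,V_k\subseteq V$ be sets of size at least $b$, not necessarily disjoint. Let $T\subseteq V_1\times\dots\times V_k$ consist of at least $\theta|V_1|\cdots|V_k|$ ordered edges of $\cch$. Then for every integer $t$ with $1\leq t\leq\theta b/k^2$ some $t$ members of $T$ form a path in which neighbouring edges share alternately their first $\ell$ and their last $\ell$ entries.
\end{lemma}

\begin{proof}
A \emph{line in direction $i$} is obtained by fixing all entries but the $i$th. As long as some line in some direction $i$ contains at least one but fewer than $\theta|V_i|/k$ members of $T$, delete these members. Each line is chosen at most once, so fewer than $\theta|V_1|\cdots|V_k|$ members are deleted and a non-empty set $T'$ remains. In a member of $T'$, any one entry can be given at least $\theta b/k\geq tk$ values without leaving $T'$.

Start with any member of $T'$. To get the next edge, keep alternately the first or the last $\ell$ entries, and replace the other entries one at a time by unused vertices, staying in $T'$. This is possible as fewer than $tk$ vertices have been used before each replacement.
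\end{proof}

The next lemma says that a single link can stand in for the whole pool. It needs no degree assumption.

\begin{lemma}\label{lem:tile}
Let $0<\theta<1$, let $b$ be sufficiently large, and put $m=\lfloor\theta^2b/(16k^2)\rfloor$. For any disjoint $B,W\subseteq V$ with $|B|=b$ and $|W|\geq2k^2b/\theta$ there is $K\in\binom W{k-2}$ with the following property.

Suppose that $X,Y\subseteq B$, possibly equal, are joined by at least $\theta b^2$ edges of $L_K$, and that $F\subseteq W$ has size at most $kb$. Then there is a path with $2m-1$ edges that consists of $m$ vertices from $X$, another $m$ from $Y$, and otherwise vertices from $W\setminus F$.
\end{lemma}

\begin{proof}
Let $w=|W|$. Call a pair in $B$ \emph{rare} if it lies in the links of fewer than $\theta\binom w{k-2}$ sets from $\binom W{k-2}$. By averaging, there is $K\in\binom W{k-2}$ whose link contains at most $\theta b^2/2$ rare pairs.

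Given $X$, $Y$, and $F$, there are thus at least $\theta b^2/2$ pairs $(x,y)\in X\times Y$ that are not rare. The proportion of sets in $\binom W{k-2}$ that meet $F$ is at most $k^2b/w\leq\theta/2$. So each of these pairs extends to an edge by at least $\frac\theta2\binom w{k-2}(k-2)!\geq\theta w^{k-2}/4$ sequences from $W\setminus F$. The resulting ordered edges $(x,\dots,y)$ have density at least $\theta^2/8$ in $B\times W^{k-2}\times B$. Lemma~\ref{lem:long} gives a path formed by $2m-1$ of them, in which the first and the last entry each take $m$ values.
\end{proof}

We call such a path a \emph{tile}. It has $2m$ vertices in $B$ and $2ms-O(1)$ vertices in total.

Say that $B\subseteq V$ is \emph{$C$-good} if, for every $W\subseteq V\setminus B$ with $|W|\geq C|B|$, there are at most $C$ disjoint paths in $\cch[B\cup W]$ that together have at least $|B|$ vertices. The following lemma is the one place where the value of $\lambda$ matters.

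\begin{lemma}[Block Lemma]\label{lem:block}
Let $0<\eps\leq1/400$ and $C=10k^2/\eps^4$, and let $b$ be sufficiently large. If $|B|=b$ and $e(L_K[B])\geq(\lambda+4\eps)b^2$ for all $K\in\binom V{k-2}$, then $B$ is $C$-good.
\end{lemma}

\begin{proof}
Given $W$, apply Lemma~\ref{lem:tile} with $\theta=\eps^2$ to obtain $m$ and $K$, and put $G=L_K[B]$. We choose disjoint tiles one after another. There is room in $B$ for at most $b/(2m)\leq C-1$ tiles, and these have at most $kb$ vertices. So we can add a tile whenever two sets $X,Y$ of uncovered vertices of $B$ are joined by at least $\eps^2b^2$ edges of $G$.

Put $h=\lceil(\tau+2\eps)b\rceil$ and $\varphi(x)=bx-x^2/2$. A set of $x$ vertices meets at most $\varphi(x)$ edges of $G$. Since $\varphi(\tau b)=\lambda b^2$ and $\tau\leq1/6$, we have
\begin{equation}\label{eq:h}
\varphi(h)\leq(\lambda+3\eps)b^2\qquad\text{and}\qquad2h+2m\leq0.35b.
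\end{equation}
Let $D$ be a set of vertices of degree at least $2b/5$ in $G$ that is maximal subject to $|D|\leq h$, and put $d=|D|$.

\smallskip
\emph{First round.} While fewer than $2(h-d)$ vertices of $B$ are covered, add a tile that avoids $D$. If there is anything to do, then $d<h$, so all vertices outside $D$ have degree less than $2b/5$. The number of edges of $G$ among the uncovered vertices of $B\setminus D$ is therefore at least
\begin{equation}\label{eq:first}
e(G)-\varphi(d)-2(h-d)\cdot\frac{2b}5
= e(G)-\varphi(h)+(h-d)\Big(\frac b5-\frac{h+d}2\Big).
\end{equation}
By~\eqref{eq:h} the last product is non-negative and $e(G)-\varphi(h)\geq\eps b^2$. So the tile exists. This round covers between $2(h-d)$ and $2(h-d)+2m$ vertices of $B$.

\smallskip
\emph{Second round.} Let $X$ and $Y$ denote the uncovered parts of $D$ and of $B\setminus D$. While $|X|\geq\eps b$, add a tile with $m$ vertices in $X$ and $m$ in $Y$. These tiles cover equally many vertices of $D$ and of $B\setminus D$, so at all times
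\begin{equation}\label{eq:second}
|B\setminus Y|\leq2(h-d)+2m+2d\leq0.35b.
\end{equation}
Hence each vertex of $X$ has at least $\eps b$ neighbours in $Y$, and the tile exists. This round covers at least $2(d-\eps b)$ vertices of $B$.

\smallskip
The two rounds cover at least $2h-2\eps b\geq b/s+2\eps b$ vertices of $B$. Consequently the tiles have at least $s(b/s+2\eps b)-O(1)\geq b$ vertices in total.
\end{proof}

\begin{lemma}[Path-Tiling Lemma]\label{lem:tiling}
If $B_1,\dots,B_N$ are disjoint $C$-good sets of size at most $b$, then their union contains at most $CN$ disjoint paths that leave at most $(C+1)b$ of its vertices uncovered.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Let $W$ be the pool left uncovered in $B_1\cup\dots\cup B_{N-1}$, so that $|W|\leq(C+1)b$. If $|W|<Cb$, simply add $B_N$ to the pool. Otherwise at most $C$ further paths cover at least $|B_N|$ vertices of $W\cup B_N$, and the new pool is no larger than $W$.
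\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eps=\min\{\gamma/14,1/400\}$ and let $C$ be as in Lemma~\ref{lem:block}. Lemma~\ref{lem:absorb} with $\eta=\lambda/2$ and $\zeta=\eps$ provides $\alpha>0$ and an absorbing path $\cca$ on at most $\eps n$ vertices. For $V'=V\setminus V(\cca)$ and every $K\in\binom V{k-2}$ we have
\[
e(L_K[V'])\geq(\lambda+6\eps)n^2-O(n).
\]

Let $N=\lceil2(C+2)/\alpha\rceil$, and place each vertex of $V'$ independently and uniformly in one of the blocks $B_1,\dots,B_N$. Moving one vertex changes $|B_i|$ by at most $1$ and $e(L_K[B_i])$ by at most $n$. By Lemma~\ref{lem:bd} and the union bound, there is an outcome in which
\[
|B_i|=\frac{|V'|}N+o(n)\qquad\text{and}\qquad e(L_K[B_i])=\frac{e(L_K[V'])}{N^2}+o(n^2)
\]
for all $i$ and $K$. Thus every block has size at most $2n/N$, is $(\lambda/N^2)$-rich, and satisfies $e(L_K[B_i])\geq(\lambda+4\eps)|B_i|^2$ for all $K$. By Lemma~\ref{lem:block}, every block is $C$-good.

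Lemma~\ref{lem:tiling} gives at most $CN$ disjoint paths in $B_1\cup\dots\cup B_{N-1}$ that miss at most $2(C+1)n/N$ vertices of this set. Lemma~\ref{lem:connect} with $R=B_N$ joins these paths and $\cca$ to an $\ell$-cycle $\ccc$. The set $U=V\setminus V(\ccc)$ has size at most $2(C+2)n/N\leq\alpha n$, and $s$ divides $|U|$ because it divides both $n$ and $|V(\ccc)|$. So $\cca$ absorbs $U$, which turns $\ccc$ into a Hamiltonian $\ell$-cycle.
\end{proof}

\section{Proof of Theorem~\ref{thm:stability}}\label{sec:stability}

Here the degree is slightly smaller, and we have to show by other means that the blocks are good. If $d$ is noticeably smaller than $h$, the unused product in~\eqref{eq:first} makes up for the loss. Otherwise we gain from a path inside $B\setminus D$.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Choose $\rho$, $\eps$, and $\gamma$ in this order, each sufficiently small in terms of $k$, $\xi$, and the previous ones. Define $C$, $\cca$, $\alpha$, $N$, and the random blocks as in Section~\ref{sec:main}, but with $\zeta=\gamma$. For each $K\in\binom V{k-2}$ let $D_K$ be a set of vertices of degree at least $0.39n$ in $L_K$ that is maximal subject to $|D_K|\leq\lceil\tau n\rceil$. By assumption, more than $\xi\binom nk$ edges of $\cch$ avoid $D_K$.

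Let $\ccf$ be a $j$-uniform hypergraph on $V$ with $1\leq j\leq k$. Removing $V(\cca)$ changes its density by at most $k\gamma$. So by Lemma~\ref{lem:bd}, with probability $1-e^{-\Omega(n)}$ the density of $\ccf$ in every block is within $\eps$ of its density in $V$. We apply this, for all $K$, to the link $L_K$, to its vertex neighbourhoods, to $D_K$, and to the set of edges of $\cch$ that avoid $D_K$. We obtain blocks of size between $n/(2N)$ and $2n/N$ with the following properties. For every block $B$ and every~$K$, write $b=|B|$, $G=L_K[B]$, $D=D_K\cap B$, $d=|D|$, and $h=\lceil(\tau+2\eps)b\rceil$. Then
\begin{enumerate}[label=\rmlabel]
\item\label{it:edges} $e(G)\geq(\lambda-\eps)b^2$;
\item\label{it:high} $d\leq h$, and all vertices of $D$ have degree at least $0.38b$ in $G$;
\item\label{it:low} if $d<(\tau-\rho)b$, then all vertices of $B\setminus D$ have degree less than $2b/5$ in $G$;
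\item\label{it:inside} $B\setminus D$ spans at least $\frac\xi2\binom bk$ edges of $\cch$.
\end{enumerate}
For~\ref{it:low}, note that its hypothesis implies $|D_K|<\tau n$, so that $D_K$ contains all vertices of degree at least $0.39n$ in $L_K$.

By~\ref{it:edges}, the block $B_N$ is $\lambda/(8N^2)$-rich. It remains to show that each block $B$ is $C$-good, since the last paragraph of Section~\ref{sec:main} then applies unchanged. Given $W$, take $m$ and $K$ as in the proof of Lemma~\ref{lem:block}, but use the set $D=D_K\cap B$. By~\ref{it:high}, the second round of that proof works as long as $|B\setminus Y|\leq0.35b$.

Suppose first that $d<(\tau-\rho)b$. By~\ref{it:low} the count~\eqref{eq:first} is valid, and by~\eqref{eq:h} and~\ref{it:edges} it is at least $-4\eps b^2+\rho b^2/40\geq\eps b^2$. So both rounds and the final count go through as before.

Now suppose that $d\geq(\tau-\rho)b$. By~\ref{it:inside} and Lemma~\ref{lem:long}, applied with $V_1=\dots=V_k=B$ and $\theta=\xi/3$, the set $B\setminus D$ contains a path with $\lceil3\rho b\rceil$ edges. We take this path in place of the first round. It has between $3\rho sb$ and $4k\rho b$ vertices, so~\eqref{eq:second} becomes $|B\setminus Y|\leq4k\rho b+2d\leq0.35b$. The second round therefore works, and we obtain at most $C$ disjoint paths with at least
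\[
3\rho sb+2s(d-\eps b)-O(1)\geq b+s(\rho-2\eps)b-O(1)\geq b
\]
vertices in total. Hence $B$ is $C$-good.
\end{proof}

\end{document}
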